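# Zero-DC-Power 60GHz Driver for Spin Qubit Control and the Exact Gain-Bandwidth Limit of Lossy Passive Drivers

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper derives the largest voltage gain that a passive network of finite-Q resonators can guarantee on a qubit gate over a given band. The limit is $G_0e^{-\mathcal C}$, where $G_0$ is the loss-limited gain at a single frequency and $\mathcal C$ is the capacity of a peak-limited Cauchy-noise channel. It is attained at finite order, and it is exactly halved for reciprocal networks with a matched input. A 60GHz driver made of one capacitor and one transformer comes within 0.7 dB of the limit. For a 5 fF gate node and $Q\approx20$, it gives at least 19.8 dB over 52.5-67.5 GHz, adds at most 1.44 K of noise at 2 K, and dissipates at most 10.5 nW, against 2.16 mW for the amplifier reported for the same task. All results are analytical and hold in a lumped circuit model. No circuit was simulated or measured.

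## I. INTRODUCTION

Monolithic silicon quantum processors place spin qubits and their control circuits on one cold die, so the power of each control channel limits the number of qubits. Microwave heating is already significant in the control of a single spin [2].

Spasaro et al. [1] reported a 22nm FDSOI amplifier (AMP) that drives a qubit gate at 60 GHz. At 2 K it has a peak $S_{21}$ of 15 dB and a 3dB band of 52.5-67.5 GHz, and it consumes 2.16 mW. To the author's knowledge, no cryogenic 60GHz qubit amplifier with lower power has been reported. A recent cryogenic amplifier at 12-18 GHz still needs 0.74 mW [3], and a cryogenic W-band CMOS amplifier has a noise temperature of 108-155 K [4].

A qubit gate is a capacitor, so it needs voltage gain rather than power gain. Passive voltage gain is an old technique and has been used in qubit readout [5]. The question is how much of it survives on-chip losses over a wide band.

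Existing theory answers this only in part. The limits of Bode [6] and Fano [7] contain no component Q, and their recent extensions address lossless matching or other quantities [8, 9]. LaRosa and Carlin [10] treated networks with added resistors and found the 3 dB cost of a reciprocal match. Gilbert [11] treated lossy components at a single frequency. Darlington [12] introduced the frequency shift that accounts for uniform dissipation. Shim et al. [13] combined loss and bandwidth in bounds on a band-averaged optical response. To the author's knowledge, the optimum worst-case gain under both a loss and a bandwidth constraint has not been determined.

This paper determines that optimum and uses it to design a driver (DRV) with no DC power. Section II states the requirements and the model. Section III proves the limit and describes the DRV. Section IV derives its performance and compares it with [1]. Section V concludes.

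## II. SPIN QUBIT GATE DRIVE

The requirements in [1] are a 50Ω input, 10 dB of gain, a 10 GHz band, a noise figure below 12 dB, and a gate amplitude of $V_g=10$ mV.

Let a source of resistance $R_0=50\ \Omega$ launch a wave of amplitude $v^+$, and define the gain $A=V_g/v^+$. For a 50Ω load, $A=S_{21}$. An amplifier with a matched output gives 6 dB more on an unloaded gate. The comparisons below use both conventions.

A *network* is a finite, well-posed interconnection of resistors, ideal transformers, gyrators and lossy reactive elements. Each reactive element has impedance $L_k(p+\gamma)$ or admittance $C_k(p+\gamma)$, with a common loss rate $\gamma>0$. Larger losses are represented by extra resistors. One element $C(p+\gamma)$ shunts the gate, where $C$ is the total capacitance of the gate node.

The band $[\omega_1,\omega_2]$ corresponds to $p=jx$, $x\in K$. Two standard loss models have this form:

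- **Resonators.** The elements are series or parallel LC resonators tuned to $\omega_0=\sqrt{\omega_1\omega_2}$, with unloaded quality factor $Q$. Then $p=s+\omega_0^2/s$, $\gamma=\omega_0/Q$, and $K=[-B,B]$ with $B=\omega_2-\omega_1$.
- **Uniform dissipation.** The elements are individual inductors and capacitors. Then $p=s$ and $K=[-\omega_2,-\omega_1]\cup[\omega_1,\omega_2]$.

A network is *reciprocal* if it has no gyrators, and *matched* if its input reflection vanishes on the band. Its guaranteed gain is

$$G=\min_{x\in K}|A(jx)|^2 .$$

As in [12], put $q=p+\gamma$ and $F(q)=A(p)$. In the variable $q$ the network is an ordinary passive network, and the band lies on the line $\mathrm{Re}\,q=\gamma$.

## III. DRIVER FEATURES

### A. Realizable Gains

Set $\kappa=4$ for the class of all networks and $\kappa=2$ for the class of reciprocal matched networks. The following lemma is classical in substance [6, 10]. It is proved here in the form needed.

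**Lemma 1.** *A real rational $F\not\equiv0$ is the gain of a network in class $\kappa$ if and only if it has no poles in $\mathrm{Re}\,q\ge0$ and*

$$\int_{-\infty}^{\infty}|F(jy)|^2dy\le\frac{\kappa\pi}{R_0C}.\tag{1}$$

*For $\kappa=4$, the network can also be chosen matched.*

*Proof of necessity.* Inject a current $I$ into the gate. The gate voltage and the wave returning to the source are

$$V_g=Fv^++ZI,\qquad v^-=Sv^++TI .$$

For $\mathrm{Re}\,q>0$, passivity gives

$$\frac{|v^+|^2-|v^-|^2}{R_0}+\mathrm{Re}(V_g\bar I)\ge0 .$$

Choosing $I=1$ and $v^+=-R_0\bar F/2$ yields

$$\mathrm{Re}\,Z\ge \frac{R_0|F|^2}{4}+\frac{|v^-|^2}{R_0}.$$

In a matched network, the rational function $S$ vanishes on an interval, so $S\equiv0$. Reciprocity gives $T=R_0F/2$. In both classes, therefore,

$$\mathrm{Re}\,Z\ge R_0|F|^2/\kappa .\tag{2}$$

The function $Z$ is positive real, and $1/Z$ includes the shunt term $qC$. Hence $Z=1/(qC')+O(q^{-2})$ with $C'\ge C$. Closing the contour to the right gives

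$$\int\mathrm{Re}\,Z(\sigma+jy)\,dy=\pi/C'\qquad(\sigma>0).$$

By (2), $F$ has no poles in $\mathrm{Re}\,q>0$. Integrating (2) and letting $\sigma\to0$ gives (1) by Fatou's lemma, and (1) excludes poles on the axis.

*Proof of sufficiency.* By partial fractions, write

$$(2R_0/\kappa)F(q)F(-q)=Z(q)+Z(-q),$$

with $Z$ real, stable and strictly proper. Then $\mathrm{Re}\,Z=R_0|F|^2/\kappa$ on the axis. The same contour integral and (1) give $Z=1/(qC')+O(q^{-2})$ with $C'\ge C$. Consider the impedance matrices

$$M_4=\begin{pmatrix}R_0&0\\R_0F&Z\end{pmatrix},\qquad M_2=\begin{pmatrix}R_0&R_0F\\R_0F&Z+R_0F^2/2\end{pmatrix}.$$

With the gate port open, each has input impedance $R_0$ and gain $F$. Each is bounded and analytic in $\mathrm{Re}\,q\ge0$. On the axis, each Hermitian part has first entry $R_0>0$ and zero determinant. For $M_2$ this follows from $|F|^2+\mathrm{Re}\,F^2=2(\mathrm{Re}\,F)^2$. Both matrices are thus positive real.

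Since $F=O(1/q)$, we have $M_\kappa^{-1}=q\,\mathrm{diag}(0,C')+O(1)$. Hence $M_\kappa^{-1}-q\,\mathrm{diag}(0,C)$ is positive real.

Every real rational positive-real matrix is the admittance matrix of a finite network of resistors, inductors, capacitors, ideal transformers and gyrators, and no gyrators are needed if the matrix is symmetric [14]. Realize this remainder, restore the shunt element, and substitute $q=p+\gamma$. ∎

### B. Exact Gain-Bandwidth Limit

Let $P(y)=\gamma/[\pi(\gamma^2+y^2)]$. For a probability measure $\mu$ on $K$, define

$$\rho_\mu(y)=\int P(y-x)\,d\mu(x),\qquad h(\mu)=-\int\rho_\mu\ln\rho_\mu\,dy .$$

Then set

$$G_0=\frac1{R_0C\gamma},\qquad \mathcal C=\max_\mu h(\mu)-\ln(4\pi\gamma).$$

The entropy of $P$ is $\ln(4\pi\gamma)$. Thus $\mathcal C$ is the capacity, in nats, of the channel that adds Cauchy noise of scale $\gamma$ to an input confined to $K$.

**Theorem 1.** *Over all networks in class $\kappa$, of any order and topology,*

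$$\max G=\frac{\kappa}{4}\,G_0\,e^{-\mathcal C}.\tag{3}$$

*The maximum is attained by a finite network. The optimal gain function is unique up to sign. Its poles are $q=-\gamma+jx_k$, where the $x_k$ are the finitely many mass points of the maximizing $\mu$.*

*Proof.* **Step 1: upper bound.** For a rational $F$ without poles in $\mathrm{Re}\,q\ge0$, the Poisson inequality [15] states that

$$\ln|F(\gamma+jx)|^2\le\int P(y-x)\ln|F(jy)|^2dy,\tag{4}$$

with equality if and only if $F$ has no zeros in $\mathrm{Re}\,q>0$. Average (4) over any $\mu$, then apply Jensen's inequality and (1):

$$\ln G\le\int\rho_\mu\ln\frac{|F(jy)|^2}{\rho_\mu}\,dy-h(\mu)\le\ln\frac{\kappa\pi}{R_0C}-h(\mu).\tag{5}$$

Maximizing $h$ shows that $G$ cannot exceed (3).

**Step 2: the maximizing measure.** This step follows Smith's argument for the Gaussian channel [16]. Discreteness for more general noise is treated in [17].

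Since $K$ is compact, all the $\rho_\mu$ lie between two fixed positive multiples of $1/(1+y^2)$. By dominated convergence, $h$ is weakly continuous, so it has a maximizer $\mu_*$ with value $h_*$. Since $h$ is concave and invariant under reflection, $\mu_*$ can be taken symmetric. Define

$$U_\mu(x)=\int P(y-x)\ln\rho_\mu(y)\,dy,\qquad\text{so that}\quad\int U_\mu\,d\mu=-h(\mu).$$

For $x\in K$, the derivative of $h((1-t)\mu_*+t\delta_x)$ at $t=0^+$ is $-U_{\mu_*}(x)-h_*$. It cannot be positive, so

$$U_{\mu_*}\ge-h_*\quad\text{on }K.\tag{6}$$

The $\mu_*$-average of $U_{\mu_*}$ is $-h_*$, so equality holds in (6) on the support of $\mu_*$.

The function $U_{\mu_*}$ is real analytic, being the restriction of a harmonic function to a line. It is not constant, because Jensen's inequality gives $U_{\mu_*}(x)\le\ln(P*\rho_{\mu_*})(x)\to-\infty$ as $|x|\to\infty$. It therefore equals $-h_*$ at only finitely many points of $K$, and $\mu_*$ has finite support.

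**Step 3: attainment.** Let $\mu=\sum w_k\delta_{x_k}$ be any symmetric probability measure on $K$ with finite support. Then $\rho_\mu$ is rational, even and positive. Spectral factorization gives $\rho_\mu(y)=|\Phi_\mu(jy)|^2$, where $\Phi_\mu$ is real rational, has poles at $-\gamma+jx_k$, and has no zeros in $\mathrm{Re}\,q\ge0$. The function

$$F_\mu=\sqrt{\kappa\pi/(R_0C)}\;\Phi_\mu$$

satisfies (1) with equality, so it is realizable by Lemma 1. Equality in (4) gives

$$|F_\mu(\gamma+jx)|^2=\frac{\kappa\pi}{R_0C}\,e^{U_\mu(x)}.\tag{7}$$

For $\mu=\mu_*$, (6) and (7) show that (3) is attained.

**Step 4: uniqueness.** An optimal $F$ gives equality throughout (5) for $\mu=\mu_*$. Equality in Jensen's inequality and in (1) fixes $|F(jy)|$. Equality in (4) excludes zeros in $\mathrm{Re}\,q>0$. Hence $F=\pm F_{\mu_*}$. ∎

Theorem 1 contains the two classical limits. A point mass $\mu$ gives the loss limit $G\le G_0$. A uniform $\mu$ has $h\ge\ln|K|$, which gives Bode's limit $G\le1/(R_0C\Delta f)$, with $\Delta f=(\omega_2-\omega_1)/2\pi$. Bode's limit is approached only as the order tends to infinity. With losses, the optimum is reached at finite order and further elements cannot improve it.

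The theorem also fixes the least available source power that guarantees the amplitude $V_g$ at every frequency in the band. This power is $\tfrac12\gamma CV_g^2\,e^{\mathcal C}$.

The proof gives bounds that can be checked by hand. Put $\eta_\mu(x)=4\pi\gamma|\Phi_\mu(\gamma+jx)|^2$. Then (5) and (7) give

$$\min_{x\in K}\eta_\mu(x)\le e^{-\mathcal C}\le\prod_k\eta_\mu(x_k)^{w_k}.\tag{8}$$

The rest of the paper uses the resonator model, with $q$, $x$ and $y$ in units of $\gamma$. The band is then $|x|\le\beta$, where $\beta=QB/\omega_0$.

**Corollary 1.** *Let $r=\sqrt{1+\beta^2}$. Then $e^{-\mathcal C}\le(1+r)/(2r)$, with equality for $\beta\le1.65$.*

*Proof.* Place equal masses at $\pm\beta$. The entropy of this mixture is known [18], and it also follows from

$$\Phi_\mu=\frac{q+r}{\sqrt\pi\,[(q+1)^2+\beta^2]},\qquad\eta_\mu(x)=\frac{4[(1+r)^2+x^2]}{(4+\beta^2-x^2)^2+16x^2}.$$

Here $\eta_\mu(\pm\beta)=(1+r)/(2r)$, so (8) gives the inequality.

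As a function of $x^2$, $\eta_\mu$ is a linear function divided by a convex quadratic. Its superlevel sets are intervals, so its minimum on the band is at $x=0$ or $x=\pm\beta$. The condition $\eta_\mu(0)\ge\eta_\mu(\beta)$ reduces to $(r-1)(r^3+r^2-r-9)\le0$. This holds for $1\le r\le1.93$, which covers $\beta\le1.65$. The two sides of (8) then coincide. ∎

### C. Driver Circuit

The DRV consists of a series capacitor $C_s$ and a transformer whose secondary $L_2$ resonates with the gate node. The cold end of the secondary can carry the DC gate bias.

A transformer with windings $L_1$, $L_2$ and coupling $k$ is equivalent to a series inductance $L_s=(1-k^2)L_1$, an ideal $1{:}n$ transformer with $n^2=L_2/(k^2L_1)$, and a shunt inductance $L_2$. Losses are represented by a series resistance $\gamma L_s$ and a shunt conductance $\gamma C$. For design parameters $u,v>0$, choose

$$L_s=\frac{R_0}{u\gamma},\qquad n^2=\frac{uG_0}{v},\qquad C_s=\frac1{\omega_0^2L_s},\qquad L_2=\frac1{\omega_0^2C}.$$

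Voltage division gives $F=2nv/(q^2+uq+v)$, which satisfies (1) with equality for $\kappa=4$. At $q=1+jx$,

$$|A|^2=\frac{4uv\,G_0}{(1+u+v-x^2)^2+(2+u)^2x^2}.\tag{9}$$

## IV. ANALYTICAL CHARACTERIZATION

Take the band of [1], for which $\omega_0/2\pi=59.53$ GHz. Assume $\gamma/2\pi=3$ GHz, i.e., $Q=19.84$, and $C=5$ fF including the winding capacitance. Then $\beta=5$ and $G_0=212.2$.

With $u=5$ and $v=31$, the components are $C_s=13.47$ fF, $L_1=0.572$ nH, $L_2=1.430$ nH and $k=0.270$. The loss resistances are 10 Ω in series and 10.6 kΩ in shunt.

### A. Gain and Bandwidth

Equation (9) becomes

$$|A|^2=\frac{620\,G_0}{1369-x^2(25-x^2)}.\tag{10}$$

For $|x|\le5$, the denominator lies between 1212.75 and 1369. The gain therefore lies between 96.1 (19.8 dB) and 108.5 (20.4 dB). The denominator is twice its minimum at $|x|=6.88$, so the 3dB bandwidth is 20.6 GHz.

*Distance from the limit.* Apply (8) with masses $3/8,\ 1/4,\ 3/8$ at $-5,\ 0,\ 5$. Then

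$$\rho_\mu=\frac{y^4+8.25y^2+188.5}{\pi(1+y^2)(y^4-48y^2+676)},\qquad\Phi_\mu=\frac{q^2+c_1q+c_0}{\sqrt\pi\,(q+1)[(q+1)^2+25]},$$

where $c_0=\sqrt{188.5}$ and $c_1=\sqrt{8.25+2c_0}$. Substitution gives $\eta_\mu(0)<0.5098$ and $\eta_\mu(\pm5)<0.5335$. Together with (10),

$$0.452<620/1369\le e^{-\mathcal C}<0.528 .\tag{11}$$

No network in the model can guarantee more than 20.5 dB, so the DRV is within 0.7 dB of the optimum. The classical limits are looser by at least 2.7 dB: they give 23.3 dB (loss) and 24.3 dB (Bode).

*Input match.* The DRV is reflective, with $|S_{11}|=27/37$ at the band center. By Lemma 1, the gain $F/\sqrt2$ has a reciprocal matched realization. It guarantees 16.8 dB, again within 0.7 dB of the limit for its class.

A simple way to obtain this gain is the usual balanced arrangement [19], with two identical DRVs behind an ideal quadrature hybrid. Their reflections cancel at the input, and each of two gates receives 16.8 dB.

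*Sensitivity.* A capacitance error $\Delta C$ divides $A$ by $1+j\omega\Delta C\,Z$, where $Z=(q+5)/[\gamma C(q^2+5q+31)]$. In the band, $\gamma C|Z|\le\sqrt{61/1212.75}<0.225$ and $\omega/\gamma\le22.5$. An error of ±4% thus leaves at least 18.2 dB.

If $Q$ is halved, then $\beta=2.5$ and $G_0=106.1$. With $u=4$ and $v=16.125$, (9) still guarantees 17.8 dB.

### B. Cryogenic Noise and Heat

A resistor at physical temperature $T_a$ has the noise temperature

$$T_*=\frac{\hbar\omega}{2k_B}\coth\frac{\hbar\omega}{2k_BT_a},$$

which includes zero-point noise. At 2 K, $T_*\le2.42$ K throughout the band. Referring the two loss elements to the source gives the added noise temperature

$$\frac{T_N}{T_*}=\frac{\gamma L_s}{R_0}+\frac{n^2\gamma C\,|R_0+\gamma L_s(1+jx)|^2}{R_0}=\frac{67+x^2}{155}\le\frac{92}{155}.$$

Hence $T_N\le1.44$ K. The balanced version has half the available gain, so it adds $T_*+2T_N\le5.3$ K.

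A passive network cannot dissipate more than the available source power, $V_g^2/(2R_0|A|^2)$. For a continuous 10 mV drive, this is below 10.5 nW. Any driver that uses the same gate resonator, active or passive, must dissipate at least $\gamma CV_g^2/2=4.7$ nW.

### C. Comparison

Table I compares the drivers. Heat and noise from the feed line are excluded in every column.

**Table I. Drivers for 52.5-67.5 GHz at 2 K**

| | AMP [1], measured | DRV, calculated | Balanced DRV, calculated |
|---|---|---|---|
| DC power | 2.16 mW | 0 | 0 |
| Heat | 2.16 mW | ≤ 10.5 nW | ≤ 21 nW for two gates |
| Minimum gain | 12 dB (18 dB*) | 19.8 dB | 16.8 dB |
| Peak gain | 15 dB (21 dB*) | 20.4 dB | 17.3 dB |
| 3dB bandwidth | 15 GHz | 20.6 GHz | 20.6 GHz |
| Added noise | not measured† | ≤ 1.44 K | ≤ 5.3 K |
| Input | 50 Ω | reflective | 50 Ω |

\*Inferred for an unloaded gate and a matched output.
†The 7.1 dB noise figure measured at room temperature corresponds to about 1200 K, and [1] expects at least a tenfold reduction on cooling.

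Under either gain convention, the DRV exceeds the AMP in guaranteed gain and in bandwidth, with over $2\times10^5$ times less heat. The balanced DRV meets all the requirements of Section II, even if 10 dB is read as 16 dB on an unloaded gate.

Since $G_0\propto1/C$, (11) also shows when a transistor becomes necessary. Table II gives the thresholds, and both columns are halved for reciprocal matched drivers.

**Table II. Gate-node capacitance for a given gain over the whole band, $Q=19.84$**

| Gain | DRV achieves it for | No network in the model achieves it for |
|---|---|---|
| 10 dB | $C\le48$ fF | $C\ge56.1$ fF |
| 15 dB | $C\le15.1$ fF | $C\ge17.8$ fF |
| 18 dB | $C\le7.6$ fF | $C\ge8.9$ fF |
| 21 dB | $C\le3.8$ fF | $C\ge4.5$ fF |

The comparison has the following limits:

- The values of $C$ and $Q$ are assumptions. Cooling improves on-chip Q [20], but a 1.43 nH winding within a 5 fF budget is demanding and has not been laid out.
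- Primary and interwinding capacitances, distributed effects and hybrid losses are not modeled. No claim is made about area.
- The DRV gives no power gain or reverse isolation, so it replaces the AMP only as a gate driver. An AMP followed by a step-up network would have more gain, at 2.16 mW.
- For reciprocal networks with no match requirement, Theorem 1 places the optimum between the $\kappa=2$ and $\kappa=4$ values, but does not determine it.

## V. CONCLUSIONS

For passive networks with a common loss rate, the largest gain that can be guaranteed on a capacitive gate is $G_0e^{-\mathcal C}$, and half of this under reciprocity and input matching. Both limits are attained at finite order. A single-transformer driver comes within 0.7 dB of the first limit over 52.5-67.5 GHz. In the stated model, it exceeds the guaranteed gain and the bandwidth of the 2.16 mW amplifier in [1] while dissipating about 10 nW. Confirming these figures in silicon requires electromagnetic design and cryogenic measurement.
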